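\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\IndPerf}{IndPerf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\cind}{c-ind}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ds}{\mathcal{D}_{\blacksquare}}
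\newcommand{\cP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hck}{\mathrm{Hck}}
\newcommand{\lHck}{\mathcal{H}\mathrm{ck}}
\newcommand{\qc}{\mathrm{qc}}

\title{A direct approach to central tori in the $\ell$-adic categorical Langlands program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of K.~Zou's theorems on a central torus $D\subset G$ in the program of Fargues and Scholze.
The first says that convolution with sheaves on $\Bun_D$ is part of the spectral action.
We read it off from the Abel--Jacobi map, for every $D$.
The second says that, when $H^1(E,D)=0$, the categorical conjecture with characteristic $0$ coefficients passes from $G$ to $G/D$.
We reduce it to the invertibility of one natural map, which we check on stalks.
The same map gives the integral statements, including those for parameters of Langlands--Shahidi type.
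\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a connected reductive group over a non-archimedean local field $E$, let $D\subset G$ be a central torus, and put $G'=G/D$.
The group $D(E)$ acts on an irreducible smooth representation of $G(E)$ by a character.
Under the local Langlands correspondence, this character should be obtained by composing the parameter with $\check G\to\check D$.
In particular, representations of $G'(E)$ should have parameters in the kernel $\check G'$.

Fargues and Scholze \cite{FS} replace representations by the category $\D(\Bun_G)$ and parameters by the stack $\Par_G=Z^1(W_E,\check G)/\check G$.
Perfect complexes on $\Par_G$ act on $\D(\Bun_G)$ by the spectral action, written $*$.
The role of the central character is played by the action of $\Bun_D$ on $\Bun_G$, with quotient map $\pi\colon\Bun_G\to\Bun_{G'}$.
It gives a convolution action $\star$ of $\D(\Bun_D)$ on $\D(\Bun_G)$, whose unit is the Whittaker sheaf $\W_D=C_c^\infty(D(E),\Lambda)$.
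On the dual side there is a square
\[
\begin{tikzcd}
\Par_{G'}\arrow[r,"z"]\arrow[d]&\Par_G\arrow[d,"f"]\\
\Spec\Lambda\arrow[r,"y"]&\Par_D,
\end{tikzcd}
\]
where $y$ is the trivial parameter.
Zou \cite{Zou26} related the two sides, and our purpose is to simplify the proofs of that paper's main results.

\begin{theorem}[Theorem \ref{thm:action}]\label{intro:action}
The functor $\Phi=-*\W_D$ is a symmetric monoidal equivalence $\QCoh(\Par_D)\simeq(\D(\Bun_D),\star)$.
The two actions $F\mapsto f^*F*-$ and $F\mapsto\Phi(F)\star-$ of $\QCoh(\Par_D)$ on $\D(\Bun_G)$ are isomorphic.
\end{theorem}

For $H^1(E,D)=0$ this is \cite[Theorems 1.1 and 1.2]{Zou26}.
The case $G=D$ shows that $\Phi$ is the only equivalence for which the second assertion can hold.

Now let $G$ be quasi-split, with Whittaker datum $(U,\psi)$ and Whittaker sheaf $\W=i_{1!}\cind_{U(E)}^{G(E)}\psi$.
Write $\cP_G=\IndPerf^{\qc}(\Par_G)$, and let $c$ be the right adjoint of $-*\W\colon\cP_G\to\D(\Bun_G)$.

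\begin{conjecture}[{\cite[Conjecture X.3.5]{FS}}]\label{conj}\leavevmode
\begin{enumerate}
\item The restriction of $c$ to $\D(\Bun_G)^\omega$ is fully faithful.
\item This restriction has essential image $\Coh^{\qc}_{\mathrm{Nilp}}(\Par_G)$.
\end{enumerate}
\end{conjecture}

The pair $(U,\psi)$ is also a Whittaker datum for $G'$, and we write $\W'$ and $c'$ for the resulting sheaf and functor.
Call $\Lambda$ \emph{banal for $D$} if every prime dividing the pro-order of the maximal compact subgroup of $D(E)$ is invertible in $\Lambda$.
This is automatic when $\ell\in\Lambda^\times$.

\begin{theorem}[Theorem \ref{thm:descent}]\label{intro:descent}
Suppose that $H^1(E,D)=0$ and that $\Lambda$ is banal for $D$.
Then Conjecture \ref{conj}(1) for $G$ implies Conjecture \ref{conj}(1) for $G'$.
If $\ell\in\Lambda^\times$, the whole conjecture for $G$ implies the whole conjecture for $G'$.
\end{theorem}

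This is \cite[Theorem 1.6]{Zou26}.\footnote{The first conclusion is printed there with ``(2)'' in place of ``(1)''. The proof given there shows that (1) is meant.}
The variants for parameters of Langlands--Shahidi type need no banality and are recovered in Theorem \ref{thm:local}.

In \cite{Zou26}, Theorem \ref{intro:action} is proved by splitting $\Bun_D$ and $\Par_D$ into products, applying categorical Cartier duality to the factors, and comparing line bundles and excursion operators separately.
We observe instead that the Hecke operators coming from $\check D$ are convolutions with explicit sheaves on $\Bun_D$.
The universal property that defines the spectral action, applied to these sheaves, produces the monoidal structure on $\Phi$ and the comparison of actions in one step.

For Theorem \ref{intro:descent}, Zou compares the Whittaker functors along the simplicial diagram of groups $D^n\times G$.
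This uses $!$-descent, the dualizing complex of $\Bun_G$, six functors for ind-coherent sheaves, and categorical K\"unneth formulas for automorphic and for ind-coherent sheaves.
We need none of these.
We show that a natural map
\[
z_*\oo*A\longrightarrow\pi^*\pi_\natural A
\]
is invertible: on generators it comes down to a map between two copies of the $D(E)$-coinvariants of a representation.
It follows that $c'\pi_\natural\cong z^*c$ on compact objects.
Full faithfulness is then a matter of adjunction, and the essential image is found by twisting parameters by unramified central characters.

Our inputs are the foundations in \cite{FS}, the Barr--Beck theorem, and the conjecture for tori \cite{Zou22}, which we use only to know that $\Phi$ is an equivalence.
No result of \cite{Zou26} is assumed, but we owe several ideas to it.
Lemmas \ref{lem:affine} and \ref{lem:linear} have counterparts in \cite[\S5]{Zou26}, and so does the use of banality to obtain compactness on each connected component.
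Lemma \ref{lem:linear} goes back to \cite[Theorem IX.6.1]{FS}; see also \cite[Proposition 2.29]{BHN}.
Describing Hecke operators of tori by the Abel--Jacobi map is the basic idea of geometric class field theory (see \cite{Far} for this curve), and central twisting is a standard device for fixing determinants of Galois representations.
For global curves, the action of the center is treated by Gaitsgory and Raskin \cite[\S8]{GR}.
Dillery and Eteve \cite{DE} apply Zou's results, and report that a version without the hypothesis on $H^1$ has been announced.

\subsection*{Notation}
\begin{itemize}
\item The field $E$ has residue field $\mathbb F_q$ of characteristic $p$ and absolute Galois group $\Gamma$. We write $|\cdot|\colon W_E\to\mathbb Z$ for the degree.
\item The prime $\ell\neq p$ does not divide $|\pi_0Z(G)|=|\pi_0Z(G')|$, and $\Lambda$ is a $\mathbb Z_\ell[\sqrt q]$-algebra. Categories of perfect complexes, and the spectral action, are obtained from $\mathbb Z_\ell[\sqrt q]$ by extension of scalars.
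\item Categories of sheaves are $\Lambda$-linear stable $\infty$-categories, and functors and $\Hom$ are derived. We write $\D\subset\Ds$ for lisse and solid sheaves \cite[Chapter VII]{FS}.
\item $\Coh^{\qc}$ denotes bounded pseudo-coherent complexes with quasi-compact support. We have $\cP_D=\QCoh(\Par_D)$. If $\ell\in\Lambda^\times$, then also $\cP_G=\QCoh(\Par_G)$, and the condition $\mathrm{Nilp}$ is vacuous \cite[\S VIII.2.2]{FS}.
\item For a finite set $I$ we put $\Delta^I=(\mathrm{Div}^1)^I$.
\end{itemize}

\section{Spectral preparations}
Let $H$ be one of $G$, $G'$, $D$, and let $Q$ be a finite quotient through which $W_E$ acts on $\check G$.
Let $P$ be an open subgroup of wild inertia, normal in $W_E$ and trivial in $Q$, and let $W\subset W_E/P$ be a discretization.
The stacks $\Par_H^P=Z^1(W,\check H)/\check H$ are quasi-compact, open and closed in $\Par_H$, and $\cP_H=\lim_P\IndPerf(\Par_H^P)$.

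A \emph{Hecke datum} for $H$ with values in a monoidal category $\mathcal E$ is a family, natural in the finite set $I$, of exact $\Rep(Q^I)$-linear monoidal functors
\[
\Rep((\check H\rtimes Q)^I)\longrightarrow\mathcal E^{BW^I}.
\]
\emph{Symmetric} Hecke data are defined in the same way with symmetric monoidal functors.
The universal parameter gives one with values in $\Perf(\Par_H^P)$.

\begin{theorem}[{\cite[Theorem VIII.5.1 and \S X.3]{FS}}]\label{thm:FS}
Work with small idempotent complete $\Lambda$-linear stable categories.
\begin{enumerate}
\item As a symmetric monoidal category, $\Perf(\Par_H^P)$ is the colimit over $BW$ of $\Perf(B\check H)$. In particular, it is generated by representations of $\check H$.
\item Composition with the universal datum identifies (symmetric) monoidal functors $\Perf(\Par^P_H)\to\mathcal E$ with (symmetric) Hecke data with values in $\mathcal E$.
\end{enumerate}
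\end{theorem}

Part (2) is stated in \cite{FS} for $\mathcal E=\End(\mathcal C)$.
Its proof, that of \cite[Theorem X.1.1]{FS}, writes $BW$ as a sifted colimit of finite sets and applies Yoneda's lemma, and is the same for any monoidal or symmetric monoidal $\mathcal E$.

The spectral action comes from applying (2) to the Hecke operators $T_V$.
For each compact $A$, some $P$ acts trivially on all $T_VA$, and the objects with a given $P$ form a direct factor \cite[Proposition IX.5.1]{FS}.
As in \cite[Theorem X.0.1]{FS}, one uses (2) for each $P$ and passes to the limit.
We leave this passage implicit.

\begin{lemma}\label{lem:affine}
The right adjoint $z_*$ of $z^*\colon\cP_G\to\cP_{G'}$ is conservative, preserves colimits and satisfies the projection formula.
There is an isomorphism of algebras $z_*\oo\cong f^*y_*\Lambda$.
\end{lemma}
\begin{proof}
We use Barr--Beck in the following form \cite[Proposition 5.29]{MNN}.
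Let $r$ be the Ind-extension of an exact symmetric monoidal functor between categories whose objects are all dualizable.
If the image of $r$ generates, then its right adjoint $r_*$ identifies the target with modules over $r_*1$ in the source.

This applies to restriction from $\check G$ to $\check G'$.
Indeed, $\check G'$ contains the derived group, so its dual Weyl modules, which generate $\Perf(B\check G')$, are restrictions of those of $\check G$.
The algebra $r_*1$ is the inflation of $\oo(\check D)=\bigoplus_{\lambda\in X^*(\check D)}\lambda$, because Hochschild--Serre gives $\bigoplus_\lambda R\Gamma(\check G,V\otimes\lambda)=R\Gamma(\check G',V)$.
Comparing with the case $G=D$, we get
\[
\IndPerf(B\check G')\simeq\IndPerf(B\check G)\otimes_{\IndPerf(B\check D)}\Mod_\Lambda .
\]
This is a $Q$-equivariant pushout of symmetric monoidal categories.
Colimits commute with pushouts, so Theorem \ref{thm:FS}(1) gives the same formula with each $B\check H$ replaced by $\Par^P_H$.
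By Barr--Beck for $y^*$, it says that $\IndPerf(\Par^P_{G'})$ is the category of $f^*y_*\Lambda$-modules in $\IndPerf(\Par_G^P)$, with $z_*$ the forgetful functor.
Since $z^{-1}(\Par_G^P)=\Par_{G'}^P$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:twist}
Suppose $\ell\in\Lambda^\times$.
Then $z^*$ preserves $\Coh^{\qc}$, and every object of $\Coh^{\qc}(\Par_{G'})$ is a retract of $z^*F$ for some $F\in\Coh^{\qc}(\Par_G)$.
\end{lemma}
\begin{proof}
Put $T=(\check D^\Gamma)^\circ$ and $Z'=Z^1(W_E,\check G')$.
The surjection $Z(\check G)^\circ\to\check D$ is surjective on $\Gamma$-invariant rational cocharacters, so some torus $S\subset Z(\check G)^\Gamma$ maps isogenously onto $T$.
Put $M=S\cdot\check G'$, so that $\check G/M=\check D/T$.
Conjugation by $S$ fixes every cocycle, and $z$ factors as
\[
Z'/\check G'\xrightarrow{\ j\ }Z'/M\xrightarrow{\ i=(1,\mathrm{id})\ }S\times Z'/M\xrightarrow{\ \tau\ }\Par_G,
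\qquad \tau(s,\varphi)(w)=s^{|w|}\varphi(w).
\]

We claim that $\tau$ is finite \'etale.
Its pullback to $Z^1(W_E,\check G)$ has source $\check G\times^M(S\times Z')$, and is the base change along $Z^1(W_E,\check G)\to Z^1(W_E,\check D)$ of
\[
u\colon\check D/T\times S\longrightarrow Z^1(W_E,\check D),\qquad u(d,s)(w)=d\,\bar s^{|w|}\,w(d)^{-1},
\]
where $\bar s$ is the image of $s$ in $T$.
This is a homomorphism, defined over $\mathbb Q_\ell$, into the open and closed algebraic subgroup $Z^1(W_E/P,\check D)$.
Put $\mathfrak d=\Lie\check D$.
The differential of $u$ maps $\mathfrak d/\mathfrak d^\Gamma$ isomorphically onto the coboundaries in $Z^1(W_E,\mathfrak d)$.
It maps $\Lie S=\mathfrak d^\Gamma$ isomorphically onto
\[
H^1(W_E,\mathfrak d)=\Hom_{\mathrm{cont}}(E_1^\times,\mathfrak d)^Q=\mathfrak d^\Gamma ,
\]
where $E_1/E$ is the extension with group $Q$; the last equality holds because $\oo_{E_1}^\times$ is virtually pro-$p$.
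A homomorphism of algebraic groups in characteristic $0$ that is bijective on Lie algebras is finite \'etale.
This proves the claim.

The map $j$ is a $T$-torsor and $i$ is a base change of the unit section of $S$.
So $z$ is quasi-compact of finite Tor-dimension, and $z^*$ preserves $\Coh^{\qc}$.

Let $F'\in\Coh^{\qc}(\Par_{G'})$.
It is a finite sum of weight spaces for the finite central group $\mu=S\cap\check G'$, so we may assume that it has a single weight.
Extend this weight to a character $\lambda$ of $S$.
Then $F'\boxtimes\lambda$ on $Z'/(\check G'\times S)$ descends to a complex $F_1$ on $Z'/M$, since $M=(\check G'\times S)/\mu$.
For $F_2=\oo_S\boxtimes F_1$ we have $j^*i^*F_2=F'$.
As $\tau$ is finite \'etale, $F=\tau_*F_2$ lies in $\Coh^{\qc}$ and $F_2$ is a retract of $\tau^*F$.
Hence $F'$ is a retract of $z^*F$.
\end{proof}

\section{Geometric preparations}\label{sec:geom}
For every map $g$ of small v-stacks, $g^*$ has a left adjoint $g_\natural$ on solid sheaves, satisfying base change and the projection formula \cite[Proposition VII.3.1]{FS}.
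Thus $\Ds(\Bun_D)$ is symmetric monoidal under convolution, and it acts on $\Ds(\Bun_G)$ by $B\star A=a_\natural(B\boxtimes A)$, where $a$ is the action map.

The map $\pi$ is a torsor under $\Bun_D$ \cite[Lemma III.2.10]{FS}, which is a disjoint union of copies of $[*/D(E)]$ indexed by $B(D)=X_*(D)_\Gamma$.
So $a$ and $\pi$ are cohomologically smooth, and $a_\natural$ and $\pi_\natural$ preserve lisse sheaves.
A Haar measure on $D(E)$ trivializes the dualizing complex of $\Bun_D$, so $\star$ is also the $!$-convolution used in \cite{Zou26}.

Let $\Lambda_\chi$ be the constant sheaf on the component $\chi\in B(D)$.
Base change gives
\begin{equation}\label{eq:monad}
\pi^*\pi_\natural A\cong\bigoplus_{\chi\in B(D)}\Lambda_\chi\star A.
\end{equation}
The unit of adjunction lands in $\Lambda_0\star A$, and on stalks it is the projection to the derived $D(E)$-coinvariants.

By \cite[Propositions VII.7.3 and VII.7.4]{FS}, isomorphisms in $\D(\Bun_G)$ are detected on the strata, and this category has the compact generators
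\begin{equation}\label{eq:gens}
A_{b,K}=i_{b!}\cind_K^{G_b(E)}\Lambda,\qquad b\in B(G),\quad K\subset G_b(E)\text{ open pro-}p.
\end{equation}

The unit of $\Ds(\Bun_D)$ need not be lisse, so let us describe the unit of $\D(\Bun_D)$.
Choose a basis $K_1\supset K_2\supset\cdots$ of open pro-$p$ subgroups of $D(E)$.
The sheaf $\cind_{K_n}^{D(E)}\Lambda$ is the $\natural$-pushforward of $\Lambda$ along the homomorphism $[*/K_n]\to\Bun_D$.
It is an idempotent algebra, and convolution with it takes $K_n$-coinvariants.
Averaging over the groups $K_m$ with $m<n$ decomposes it as a product $\varepsilon_1\times\dots\times\varepsilon_n$ of orthogonal idempotent algebras.
Each $A_{b,K}$ is fixed by some $K_n$, so
\[
\D(\Bun_G)=\prod_n\D(\Bun_G)_n,\qquad\D(\Bun_G)_n=\varepsilon_n\star\D(\Bun_G).
\]
Convolution is computed factor by factor, and $\D(\Bun_D)$ has unit $\bigoplus_n\varepsilon_n=\W_D$.

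We will compare Hecke operators by comparing groupoids.
For a groupoid $\mathcal H\rightrightarrows X$ in small v-stacks, $\Ds(\mathcal H)$ is monoidal under convolution and acts on $\Ds(X)$.
For a morphism $g\colon(\mathcal H_1\rightrightarrows X_1)\to(\mathcal H_2\rightrightarrows X_2)$, base change and the projection formula give two rules.
\begin{enumerate}
\item[(G1)] If $g$ is \emph{cartesian}, that is, $\mathcal H_1=\mathcal H_2\times_{X_2}X_1$, then $g^*\colon\Ds(\mathcal H_2)\to\Ds(\mathcal H_1)$ is monoidal and $g^*\colon\Ds(X_2)\to\Ds(X_1)$ is linear over it.
\item[(G2)] If $g$ is the identity on objects, then $g_\natural\colon\Ds(\mathcal H_1)\to\Ds(\mathcal H_2)$ is monoidal and compatible with the actions.
\end{enumerate}
The two operations commute in a pullback square.
All of this is coherent, since it takes place in the category of correspondences, on which $\Ds$ is lax symmetric monoidal (see \cite[\S3.3]{HM}).

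From now on loop groups, Grassmannians and Hecke stacks are taken over $\Delta^I$, and all constructions are natural in $I$.
The groupoid $\Hck_G\rightrightarrows\Bun_G\times\Delta^I$ is cartesian over the local groupoid $\lHck_G=L^+G\backslash\Gr_G$, and $T_V$ is the action of the solid Satake kernel $S_V$ on $\lHck_G$ \cite[\S IX.2]{FS}.
The Weil group actions are encoded by working over $\Delta^I$.
We use the following functoriality of geometric Satake.
\begin{enumerate}
\item[(S)] If $H_1\to H_2$ induces an isomorphism of adjoint groups, then pushforward along $\Gr_{H_1}\to\Gr_{H_2}$ corresponds to restriction along $\check H_2\to\check H_1$, monoidally and naturally in $I$ \cite[proofs of Theorems VI.11.1 and IX.6.1]{FS}.
\end{enumerate}
Applying this to $D\times G\to G$ and $V\boxtimes1$ shows that (S) also holds for $D\to G$.

\begin{lemma}\label{lem:linear}
The functor $\pi_\natural\colon\D(\Bun_G)\to\D(\Bun_{G'})$ is $\cP_G$-linear, where $\cP_G$ acts on the target through $z^*$.
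\end{lemma}
\begin{proof}
Since $L^+G'=L^+G/L^+D$, there are morphisms of groupoids
\[
\lHck_G\longrightarrow\mathcal H=L^+G'\backslash(LG/L^+D)/L^+G'=L^+G'\backslash\Gr_G\longrightarrow\lHck_{G'}.
\]
The first is cartesian and the second is the identity on objects.
The same is true of their global versions
\[
\Hck_G\longrightarrow\mathcal H\times_{\lHck_{G'}}\Hck_{G'}\longrightarrow\Hck_{G'}.
\]
By (G1) and (G2), $\pi^*$ is linear over $\Ds(\mathcal H)$, which acts on $\Bun_G\times\Delta^I$ through pullback to $\lHck_G$ and on $\Bun_{G'}\times\Delta^I$ through pushforward to $\lHck_{G'}$.

The map $\lHck_G\to\mathcal H$ is a gerbe under the connected group $L^+D$, so pullback along it is an equivalence on perverse sheaves.
Hence the monoidal functor $V\mapsto S_V$ descends to $\mathcal H$.
By (S), its pushforward to $\lHck_{G'}$ is $V\mapsto S_{V|\check G'}$.
So $\pi^*$ intertwines the Hecke data $V\mapsto T_{V|\check G'}$ and $V\mapsto T_V$.
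Every $V$ is dualizable, so the left adjoint $\pi_\natural$ intertwines them too.

We have obtained a Hecke datum for $G$ with values in the monoidal category of triples $(T,T',\pi_\natural T\cong T'\pi_\natural)$, where $T$ and $T'$ are endofunctors of the compact objects on $\Bun_G$ and $\Bun_{G'}$.
Theorem \ref{thm:FS}(2) turns it into the required linear structure.
\end{proof}

\section{Spectral description of convolution}
We recall the conjecture for tori \cite[Theorem 6.4.1]{Zou22}: for every torus $D$, the functor $-*\W_D\colon\QCoh(\Par_D)\to\D(\Bun_D)$ is an equivalence of categories.

\begin{theorem}\label{thm:action}
The equivalence $\Phi=-*\W_D$ has a symmetric monoidal structure such that $F\mapsto f^*F*-$ and $F\mapsto\Phi(F)\star-$ are isomorphic as monoidal functors $\QCoh(\Par_D)\to\End(\D(\Bun_G))$.
\end{theorem}
\begin{proof}
The Grassmannian $\Gr_D$ parametrizes $D$-bundles $\mathcal L$ trivialized away from the legs.
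It is a commutative group over $\Delta^I$, and forgetting the trivialization is a homomorphism
\[
\mathrm{AJ}\colon\Gr_D\longrightarrow\Bun_D\times\Delta^I .
\]
For $V\in\Rep((\check D\rtimes Q)^I)$, regard $S_V$ as a sheaf on $\Gr_D$ and put $\mathcal K_V=\mathrm{AJ}_\natural S_V$.
Satake convolution is convolution on the group $\Gr_D$.
The commutativity constraints given by fusion and by the group law agree where the legs are disjoint, hence everywhere \cite[\S VI.9]{FS}.
So $V\mapsto\mathcal K_V$ is symmetric monoidal.

Let $\Gr_D$ act on $\Bun_G\times\Delta^I$ through $\mathrm{AJ}$.
The action groupoid admits morphisms
\[
\Gr_D\longleftarrow\Gr_D\times\Bun_G\longrightarrow\Hck_G,
\]
where the right arrow sends $(\mathcal L,\mathcal F)$ to the tautological modification between $\mathcal F$ and its twist by $\mathcal L$.
The left arrow is cartesian.
The right arrow is the identity on objects, and is the base change of $L^+G\backslash\Gr_D\to L^+G\backslash\Gr_G$.
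By (S), pulling back $S_V$ and pushing it forward gives the Hecke kernel of the inflation of $V$ to $\check G$.
So (G1) and (G2) give an isomorphism
\begin{equation}\label{eq:AJ}
T_V\cong\mathcal K_V\star-
\end{equation}
of operators on $\Bun_G\times\Delta^I$, monoidal in $V$ and natural in $I$.

For $G=D$ this shows that $\mathcal K_V\star\varepsilon_n=T_V(\varepsilon_n)$.
This is a compact lisse sheaf with an action of $(W_E/P)^I$, for some $P$ depending only on $n$ \cite[\S IX.2 and Proposition IX.5.1]{FS}.
Hence $V\mapsto\mathcal K_V\star\varepsilon_n$ is a symmetric Hecke datum for $D$ with values in $\D(\Bun_D)_n^\omega$.
Apply Theorem \ref{thm:FS}(2), pass to Ind-objects and take the product over $n$.
The result is a symmetric monoidal functor
\[
\Psi\colon\QCoh(\Par_D)\longrightarrow(\D(\Bun_D),\star).
\]
The action $F\mapsto\Psi(F)\star-$ on $\D(\Bun_G)$ has Hecke datum $V\mapsto\mathcal K_V\star-$.
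The action $F\mapsto f^*F*-$ has Hecke datum $V\mapsto T_V$.
By \eqref{eq:AJ} and Theorem \ref{thm:FS}(2), the two actions are isomorphic.
Taking $G=D$ and evaluating on the unit $\W_D$ gives $\Psi\cong\Phi$.
\end{proof}

\section{General compatibility results}
From now on we assume $H^1(E,D)=0$.
Then $G'(E)=G(E)/D(E)$.
Moreover $B(D)=X_*(D)_\Gamma$ is torsion free by Tate--Nakayama duality.
Its map to $\pi_1(G)_\Gamma=\pi_0\Bun_G$ is injective after tensoring with $\mathbb Q$, hence injective.
So if $A$ is supported on one component $\kappa$, the sheaves $\Lambda_\chi\star A$ are supported on the pairwise distinct components $\kappa+\chi$.
In particular, the sum \eqref{eq:monad} is then also a product.
Whenever Whittaker sheaves appear, $G$ is quasi-split.

\begin{lemma}\label{lem:whit}
We have $\pi_\natural\W\cong\W'$.
Consequently $\pi_\natural(F*\W)\cong z^*F*\W'$ for $F\in\cP_G$, and $c\,\pi^*\cong z_*c'$.
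\end{lemma}
\begin{proof}
On the open strata $[*/G(E)]\to[*/G'(E)]$, the functor $\pi_\natural$ takes derived $D(E)$-coinvariants.
A continuous section of $G(E)\to U(E)\backslash G'(E)$ gives a $D(E)$-equivariant isomorphism
\[
\cind_{U(E)}^{G(E)}\psi\cong C_c^\infty(D(E),\Lambda)\otimes C_c^\infty(U(E)\backslash G'(E),\Lambda).
\]
So there is no higher homology, and integration over $D(E)$ identifies the coinvariants with $\cind_{U(E)}^{G'(E)}\psi$.
The second claim follows from Lemma \ref{lem:linear}, and the third by taking right adjoints.
\end{proof}

\begin{lemma}\label{lem:algebra}
There is a decomposition $z_*\oo=\bigoplus_{\chi\in B(D)}R_\chi$ with $R_\chi*A\cong\Lambda_\chi\star A$.
The unit $\oo\to z_*\oo$ acts by the projection $A\to\Lambda_0\star A$ to the coinvariants.
If $\Lambda$ is banal for $D$, each $R_\chi$ is dualizable.
\end{lemma}
\begin{proof}
For $G=D$, Lemma \ref{lem:whit} says that $\Phi$ identifies $y^*$ with $\natural$-pushforward along $\Bun_D\to*$.
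Hence $\Phi$ takes the unit $\oo\to y_*\Lambda$ to the unit $\W_D\to\bigoplus_\chi\Lambda_\chi$, which is the integration map $C_c^\infty(D(E),\Lambda)\to\Lambda_0$.
Put $R_\chi=f^*\Phi^{-1}(\Lambda_\chi)$.
The first two claims follow from Lemma \ref{lem:affine} and Theorem \ref{thm:action}.

Let $D(E)^0$ be the maximal compact subgroup.
In the banal case $\cind_{D(E)^0}^{D(E)}\Lambda$ is compact.
Since $D(E)/D(E)^0$ is a lattice, the trivial representation has a finite Koszul resolution by finite sums of this representation.
So $\Lambda_\chi$ is compact, $\Phi^{-1}(\Lambda_\chi)$ is perfect, and $R_\chi$ is dualizable.
\end{proof}

For $F'\in\cP_{G'}$ and $A\in\D(\Bun_G)$, Lemma \ref{lem:linear} and the counit of $z^*\dashv z_*$ give a map
$\pi_\natural(z_*F'*A)\cong z^*z_*F'*\pi_\natural A\to F'*\pi_\natural A$.
Its adjoint is a natural map
\begin{equation}\label{eq:beta}
z_*F'*A\longrightarrow\pi^*(F'*\pi_\natural A).
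\end{equation}
We write $\beta_A$ for this map when $F'=\oo$.

\begin{proposition}\label{prop:key}
The map $\beta_A\colon z_*\oo*A\to\pi^*\pi_\natural A$ is an isomorphism for every $A$.
\end{proposition}
\begin{proof}
Both sides preserve colimits, so we may assume that $A$ is supported on one component $\kappa$.
By Lemma \ref{lem:algebra} and \eqref{eq:monad}, both sides are then supported on the components $\kappa+\chi$, where they are isomorphic to $\Lambda_\chi\star A$.

First we show that $\beta_A$ is invertible over $\kappa$.
It suffices to treat $A=A_{b,K}$.
As a representation of $D(E)$, its stalk $\sigma=\cind_K^{G_b(E)}\Lambda$ is a sum of copies of $\cind_{K\cap D(E)}^{D(E)}\Lambda$, so it has no higher homology.
Thus the only nonzero stalk of $\Lambda_0\star A$ is $\sigma_{D(E)}$, in degree $0$.
By the triangle identity, the composite of $A\to z_*\oo*A$ with $\beta_A$ is the unit $A\to\pi^*\pi_\natural A$.
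So on the stalk at $b$, the map $\beta_A\colon\sigma_{D(E)}\to\sigma_{D(E)}$ commutes with the projections from $\sigma$.
It is therefore an isomorphism.

Now let $\chi\in B(D)$.
An element $\lambda\in X_*(D)=X^*(\check D)$ defines a line bundle $L$ on $\Par_G$ with $z^*L\cong\oo$.
It acts by the Hecke operator $T_\lambda$, which is translation by the $D$-bundle attached to $\lambda$.
As $X_*(D)\to B(D)$ is onto, we can choose $\lambda$ so that $L*A$ is supported on $\kappa+\chi$.
By the projection formula, the map \eqref{eq:beta} for $F'=z^*L$ is $\beta_{L*A}$.
Since $z^*L\cong\oo$, the arrows $\beta_A$ and $\beta_{L*A}$ are isomorphic.
The latter is invertible over $\kappa+\chi$ by the previous paragraph.
\end{proof}

Let $\gamma_A\colon z^*cA\to c'\pi_\natural A$ be adjoint to the map $cA\to c\,\pi^*\pi_\natural A\cong z_*c'\pi_\natural A$.

\begin{corollary}\label{cor:BC}
If $\Lambda$ is banal for $D$, then $\gamma_A$ is an isomorphism for every compact $A$.
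\end{corollary}
\begin{proof}
We may assume that $A$ is supported on one component.
By Lemma \ref{lem:affine} it suffices to show that $z_*\gamma_A$ is invertible.
Under the projection formula, $z_*\gamma_A$ is the composite
\[
z_*\oo\otimes cA\xrightarrow{\ \alpha\ }c(z_*\oo*A)\xrightarrow{\ c(\beta_A)\ }c\,\pi^*\pi_\natural A,
\]
where $\alpha$ comes from the linearity of $-*\W$.
Indeed, both maps are adjoint to the map $z^*z_*\oo*\pi_\natural(cA*\W)\to\pi_\natural A$ given by the counits $z^*z_*\oo\to\oo$ and $cA*\W\to A$.
By Proposition \ref{prop:key}, it remains to treat $\alpha$.

Each $R_\chi$ is dualizable, so $R_\chi\otimes cA\to c(R_\chi*A)$ is invertible.
Thus $\alpha$ is the natural map
\[
\bigoplus_\chi c(R_\chi*A)\longrightarrow c\Big(\bigoplus_\chi R_\chi*A\Big)=c\Big(\prod_\chi R_\chi*A\Big).
\]
Applying $\Hom(F,-)$ for a compact $F\in\cP_G$ gives the map from the sum to the product of the complexes $\Hom(F*\W,R_\chi*A)$.
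Now $F$ is finitely built from representations of $\check G$ on some $\Par_G^P$, and a Hecke operator moves a component into finitely many components.
So $F*\W$ is supported on finitely many components, and almost all of these complexes vanish.
Hence $\alpha$ is invertible.
\end{proof}

\begin{theorem}\label{thm:descent}
Suppose that $\Lambda$ is banal for $D$ and that $c$ is fully faithful on $\D(\Bun_G)^\omega$.
Then $c'$ is fully faithful on $\D(\Bun_{G'})^\omega$.
If moreover $\ell\in\Lambda^\times$ and $c(\D(\Bun_G)^\omega)=\Coh^{\qc}(\Par_G)$, then $c'(\D(\Bun_{G'})^\omega)=\Coh^{\qc}(\Par_{G'})$.
\end{theorem}
\begin{proof}
The functor $\pi^*$ is conservative and preserves colimits.
So $\D(\Bun_{G'})^\omega$ is generated as a thick subcategory by the objects $\pi_\natural A$, with $A$ compact and supported on one component.
For two such objects $A$ and $B$, the definition of $\gamma_A$ gives a commutative square
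\[
\begin{tikzcd}
\Hom(\pi_\natural A,\pi_\natural B)\arrow[r,"c'"]\arrow[d,"\cong"']&\Hom(c'\pi_\natural A,c'\pi_\natural B)\arrow[d,"\cong"]\\
\Hom(A,\pi^*\pi_\natural B)\arrow[r,"c"]&\Hom(cA,c\,\pi^*\pi_\natural B).
\end{tikzcd}
\]
The right arrow is composition with the isomorphism $\gamma_A$, followed by adjunction and Lemma \ref{lem:whit}.
We have $\pi^*\pi_\natural B=\prod_\chi R_\chi*B$, and each factor is compact because $R_\chi$ is dualizable.
The right adjoint $c$ preserves products, so the bottom arrow is a product of isomorphisms.
This proves full faithfulness.

It follows that $c'(\D(\Bun_{G'})^\omega)$ is the thick subcategory generated by the objects $c'\pi_\natural A\cong z^*cA$ with $A$ compact.
Under the additional hypotheses, this is $\Coh^{\qc}(\Par_{G'})$ by Lemma \ref{lem:twist}.
\end{proof}

\section{Parameters of (weakly) Langlands--Shahidi type}
Let $\Omega$ be an open subscheme of the coarse moduli space of $\Par_G$.
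It defines an idempotent algebra in $\cP_G$, and hence a localization $\mathcal C^\Omega$ of every $\cP_G$-module $\mathcal C$.
For the categories attached to $G'$, this is localization to the preimage of $\Omega$.
The main examples are the loci of (weakly) Langlands--Shahidi type \cite[\S6]{Zou26}.
They are defined by conditions on the Lie algebras of unipotent radicals, which are the same in $\check G$ and $\check G'$.
So the locus for $G$ pulls back to the locus for $G'$.

The connective part of the good filtration $t$-structure on $\cP_G^\Omega$ is generated by the localizations of the dual Weyl modules.
That of the perverse $t$-structure on $\D(\Bun_G)^\Omega$ is generated by the localizations of the $A_{b,K}[-\langle2\rho,\nu_b\rangle]$.
The semi-orthogonal decomposition of $\D(\Bun_G)^\Omega$ \emph{splits} if objects supported on different strata are orthogonal.

\begin{theorem}\label{thm:local}
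Assume $H^1(E,D)=0$, and let $\Lambda$ be arbitrary.
\begin{enumerate}
\item If $-*\W\colon\cP_G^\Omega\to\D(\Bun_G)^\Omega$ is an equivalence, so is $-*\W'\colon\cP_{G'}^\Omega\to\D(\Bun_{G'})^\Omega$.
\item If the first equivalence is $t$-exact, so is the second.
\item If the semi-orthogonal decomposition of $\D(\Bun_G)^\Omega$ splits, so does that of $\D(\Bun_{G'})^\Omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
The functors $z^*$ and $\pi_\natural$ are $\cP_G$-linear.
So are their right adjoints, since these preserve colimits and $\cP_G$ is generated by dualizable objects.
Hence all four pass to the localizations.

(1) Let $F_1,F_2\in\cP_G^\Omega$ be compact and put $A_i=F_i*\W$, so that $z^*F_i*\W'=\pi_\natural A_i$.
By adjunction, the map induced by $-*\W'$ on $\Hom(z^*F_1,z^*F_2)$ is
\[
\Hom(F_1,z_*\oo\otimes F_2)\longrightarrow\Hom(A_1,z_*\oo*A_2)\xrightarrow{\ \beta\ }\Hom(A_1,\pi^*\pi_\natural A_2).
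\]
This is invertible by hypothesis and Proposition \ref{prop:key}.
So $-*\W'$ maps a family of compact generators fully faithfully onto a family of compact generators, and is an equivalence.

(2) Let $b'$ and $K'$ be the images of $b$ and $K$.
As in the proof of Proposition \ref{prop:key}, taking coinvariants gives $\pi_\natural A_{b,K}=A_{b',K'}$.
Also $\langle2\rho,\nu_b\rangle=\langle2\rho,\nu_{b'}\rangle$, and dual Weyl modules restrict to dual Weyl modules.
So $\pi_\natural$ and $z^*$ take generators of the connective parts for $G$ onto generators of the connective parts for $G'$.
If the former parts correspond, so do the latter.

(3) The objects supported on $b_1'$ are generated by the localizations of the $\pi_\natural A_{b_1,K}$, with $b_1$ lifting $b_1'$.
Let $B$ be supported on $b_2'\neq b_1'$.
On each component, $\pi^*B$ is supported on at most one stratum, and this stratum is not $b_1$.
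The claim follows by adjunction.
\end{proof}

\section{Application to \texorpdfstring{$\mathrm{PGL}_n$}{PGLn}}
Let $E$ have characteristic $0$.
For $\mathrm{GL}_n$ and the locus $\mathrm{LSt}$ of Langlands--Shahidi type, $-*\W$ is an equivalence, and it is $t$-exact when $\Lambda$ is a field \cite{Zou25}.
Taking $D=\mathbb G_m$ in Theorem \ref{thm:local} recovers the following application from \cite[\S7]{Zou26}.

\begin{corollary}
Acting on the Whittaker sheaf gives an equivalence $\cP_{\mathrm{PGL}_n}^{\mathrm{LSt}}\simeq\D(\Bun_{\mathrm{PGL}_n})^{\mathrm{LSt}}$, which is $t$-exact when $\Lambda$ is a field.
\end{corollary}

\begin{thebibliography}{Zou26}
\bibitem[BHN]{BHN} A.~Bertoloni Meli, L.~Hamann and K.~H.~Nguyen, \emph{Compatibility of the Fargues--Scholze correspondence for unitary groups}, arXiv:2207.13193.
\bibitem[DE]{DE} P.~Dillery and A.~Eteve, \emph{The extended Fargues--Scholze spectral action}, arXiv:2608.02708.
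\bibitem[Far]{Far} L.~Fargues, \emph{Simple connexit\'e des fibres d'une application d'Abel--Jacobi et corps de classes local}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
\bibitem[FS]{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem[GR]{GR} D.~Gaitsgory and S.~Raskin, \emph{Proof of the geometric Langlands conjecture V: the multiplicity one theorem}, arXiv:2409.09856.
\bibitem[HM]{HM} C.~Heyer and L.~Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.
\bibitem[MNN]{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017).
\bibitem[Zou22]{Zou22} K.~Zou, \emph{The categorical form of Fargues' conjecture for tori}, arXiv:2202.13238.
\bibitem[Zou25]{Zou25} K.~Zou, \emph{Categorical local Langlands for $\mathrm{GL}_n$ for parameters of Langlands--Shahidi type with integral coefficients}, arXiv:2504.06499.
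\bibitem[Zou26]{Zou26} K.~Zou, \emph{On the action of the center in the $\ell$-adic categorical Langlands program}, arXiv:2606.22747.
\end{thebibliography}
\end{document}
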